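\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
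\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Sharp conditions for the homogenization of point interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a quantum particle in $\R^d$, $d=2,3$, subject to an electromagnetic field and to $N$ zero-range scatterers, as $N\to\infty$ with finite total strength. The scatterers may be arbitrarily close to each other and their limiting distribution may be singular. For attractive scatterers we prove that the quadratic forms $\Gamma$-converge to the mean-field form if and only if one explicit sequence of numbers, independent of the external fields, converges to its continuum value. The resolvents then converge in trace norm, with or without trapping. For scatterers of arbitrary signs we give necessary and sufficient conditions for norm resolvent convergence to hold in measure, or locally uniformly, in a coupling parameter. For independent random centers we determine exactly the laws for which $\Gamma$-convergence holds.
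\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
A point interaction describes a scatterer which is so small, compared with the wavelength of the particle, that only its scattering length matters. Since the work of Berezin and Faddeev \cite{BF61}, such interactions are defined as self-adjoint extensions of the Hamiltonian restricted away from the scatterers. The standard reference is \cite{AGHKH88}, and the description by quadratic forms can be found in \cite{Te90}.

We consider the operator $H_N$ obtained by adding to
\begin{equation}\label{eq:H0}
H_0=(-i\nabla+\mathbf A)^2+V
\end{equation}
point interactions with centers $x_1,\dots,x_N$ and parameters $\alpha_1,\dots,\alpha_N$, typically of order $N$. If the measures $\sum_j\alpha_j^{-1}\delta_{x_j}$ converge to $m$, the mean-field prediction is that $H_N$ converges to $H_\infty=H_0-m$. We ask for which configurations this prediction is correct.

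Figari, Holden and Teta \cite{FHT88} proved strong resolvent convergence for independent random centers in $\R^3$. Singular measures $m$ were reached in \cite{BFT98} for $d=3$, where either sign is allowed, in \cite{EN03} for $d=2$ and attractive interactions, and in \cite{Oz06} in a magnetic field. These papers give sufficient conditions for strong resolvent convergence, in terms of sums of the Green function over the centers. Separation conditions of a similar kind appear in the theory of perforated domains \cite{PV80,GV19}. The work closest to ours is that of Cafiero, Correggi and Fermi \cite{CCF26}, whose setting we adopt. They assume that the $\alpha_j$ are positive, that the limit density is bounded and that $|x_i-x_j|\geq cN^{-1/d}$. They prove $\Gamma$-convergence of the quadratic forms, and norm resolvent convergence if $H_0$ has compact resolvent. Negative $\alpha_j$ and faster accumulation of the centers are left open in \cite[Remark 2.5]{CCF26}.

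Here we replace these sufficient conditions by equivalences. Theorem \ref{thm:gamma} characterizes the configurations for which the conclusion of \cite[Theorem 2.1]{CCF26} holds, and shows that it always entails convergence of the resolvents in trace norm. Theorem \ref{thm:signs} treats arbitrary signs, for which $\Gamma$-convergence is false. It shows that there are exactly two obstructions to locally uniform convergence in the coupling. A positive fraction of the centers may feel their close neighbors, which changes the limit; or a group of centers, however small, may be resonant. Only the first obstruction survives if convergence is understood in measure. Corollary \ref{cor:pairs} extracts a simple sufficient condition, which counts close pairs and is much weaker than a minimal distance. Theorem \ref{thm:random} shows that, for random centers, its probabilistic version is also necessary for $\Gamma$-convergence.

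\medskip
The model and the results are presented in \S\ref{sec:main}. Auxiliary facts on Green functions, resolvents and boundary values of analytic functions are gathered in \S\ref{sec:prel}, and the proofs occupy \S\ref{sec:proofs}.

\section{Setting and Main Results}\label{sec:main}

Let $d\in\{2,3\}$. As in \cite{CCF26}, the vector potential $\mathbf A$ in \eqref{eq:H0} is smooth with at most polynomial growth, and $0\leq V\in L^p_{\rm loc}(\R^d)$ for some $p>3$. Let $Q_0$ be the quadratic form of $H_0$. For $\lambda>0$ we write $G_0^\lambda(x,y)$ for the kernel of $R_0^\lambda=(H_0+\lambda^2)^{-1}$, and
\[
\gamma_x^\lambda:=G_0^\lambda(\cdot,x)\in L^2(\R^d),\qquad \|\phi\|_\lambda^2:=Q_0[\phi]+\lambda^2\|\phi\|^2 .
\]
The free Green function and its singular part are
\[
g^\lambda(x)=\tfrac1{2\pi}K_0(\lambda|x|),\quad \zeta(x)=-\tfrac1{2\pi}\log|x|\quad(d=2),\qquad
g^\lambda(x)=\tfrac{e^{-\lambda|x|}}{4\pi|x|},\quad \zeta(x)=\tfrac1{4\pi|x|}\quad(d=3).
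\]
We also regard them as functions of $s=|x|$, equal to $+\infty$ at $s=0$.

Fix $\lambda_0>0$ and let $h^\lambda(x):=\lim_{y\to x}(G_0^{\lambda_0}-G_0^\lambda)(y,x)$. Given distinct points $x_1,\dots,x_N$ and real numbers $\alpha_1,\dots,\alpha_N$, define the Hermitian matrix
\[
[\Xi_N^\lambda]_{jj}:=\alpha_j+h^\lambda(x_j),\qquad [\Xi_N^\lambda]_{ij}:=-G_0^\lambda(x_i,x_j)\quad(i\neq j),
\]
and the form
\begin{equation}\label{eq:QN}
Q_N[\psi]:=\|\phi\|_\lambda^2-\lambda^2\|\psi\|^2+\bar q\cdot\Xi_N^\lambda q,\qquad
\psi=\phi+\sum_{j=1}^Nq_j\gamma^\lambda_{x_j},\quad \phi\in\dom[Q_0],\ q\in\C^N .
\end{equation}
This form is closed, semibounded and independent of $\lambda$ \cite{Te90,CCF26}, and $H_N$ is its operator. If $\Xi_N^\lambda$ is singular, then $-\lambda^2$ is an eigenvalue of $H_N$. Otherwise
\begin{equation}\label{eq:krein}
(H_N+\lambda^2)^{-1}-R_0^\lambda=\sum_{i,j}\big[(\Xi_N^\lambda)^{-1}\big]_{ij}\,|\gamma^\lambda_{x_i}\rangle\langle\gamma^\lambda_{x_j}| .
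\end{equation}
Both $x_j$ and $\alpha_j$ may depend on $N$, and $N$ may run through any infinite subset of $\N$.

\begin{assumption}[Limit measures]\label{ass:meas}
The centers lie in a fixed compact set $K$, the $\alpha_j$ are nonzero, and, weakly as measures on $K$,
\[
\rho_N:=\sum_{j=1}^N\frac{\delta_{x_j}}{|\alpha_j|}\longrightarrow\rho\neq0,\qquad
m_N:=\sum_{j=1}^N\frac{\delta_{x_j}}{\alpha_j}\longrightarrow m .
\]
Thus $m=b\rho$ for a real function $b$ with $|b|\leq1$.
\end{assumption}

\begin{assumption}[Comparable strengths]\label{ass:comp}
There are $c_1,c_2>0$ with $c_1N\leq|\alpha_j|\leq c_2N$ for all $j$ and $N$.
\end{assumption}

Let $Y^\lambda$ be the operator on $L^2(\rho)$ with kernel $g^\lambda(x-y)$, and let $\kappa(\lambda)\in(0,\infty]$ be its norm. We call $\rho$ \emph{subcritical} if $\kappa(\lambda)<1$ for some $\lambda$, and \emph{infinitesimal} if $\kappa(\lambda)\to0$ as $\lambda\to\infty$. In either case $\rho$ has no atoms, and by Lemma \ref{lem:limit} below
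\[
Q_\infty[\psi]:=Q_0[\psi]-\int|\psi|^2\,\diff m,\qquad \dom[Q_\infty]:=\dom[Q_0],
\]
is the form of a self-adjoint operator $H_\infty=H_0-m$.

\begin{remark}[Assumptions]
The number $\kappa(\lambda)$ is the best constant in $\int|f|^2\diff\rho\leq\kappa\,(\|\nabla f\|^2+\lambda^2\|f\|^2)$. Subcriticality is therefore the usual hypothesis of the KLMN theorem; for $d=3$ it allows the singularity $c|x|^{-2}$, $c<1/4$. Measures of Kato class are infinitesimal by the Schur test. They include bounded densities and surface measures of smooth hypersurfaces. In \cite{CCF26} one has $\alpha_j=Na(x_j)$ with $a>0$ continuous, and $\rho=m=(U/a)\,\diff x$ with $U$ bounded.
\end{remark}

Forms are set equal to $+\infty$ outside their domains. We say that $Q_N$ \emph{$\Gamma$-converges} to $Q_\infty$ if the conclusion of \cite[Theorem 2.1]{CCF26} holds, namely if
\begin{equation}\label{eq:liminf}
Q_\infty[\psi]\leq\liminf_{N}Q_N[\psi_N]
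\end{equation}
whenever $\psi_N\to\psi$ weakly in $L^2(\R^d)$, and every $\psi\in\dom[Q_\infty]$ is the strong limit of a sequence with $Q_N[\psi_N]\to Q_\infty[\psi]$. We say that $H_N\to H_\infty$ in \emph{trace-norm resolvent sense} if $(H_N-i)^{-1}-(H_\infty-i)^{-1}\to0$ in trace norm.

The criterion for $\Gamma$-convergence compares two minimal energies of a unit charge:
\begin{align*}
e_N(\lambda)&:=\min\Big\{\sum_j\alpha_jq_j^2-\sum_{i\neq j}g^\lambda(x_i-x_j)\,q_iq_j\ \Big|\ q_j\geq0,\ \sum_jq_j=1\Big\},\\
e_\infty(\lambda)&:=\min\Big\{\ip{v}{(1-Y^\lambda)v}_{L^2(\rho)}\ \Big|\ v\geq0,\ \int v\,\diff\rho=1\Big\}
=\ip{1}{(1-Y^\lambda)^{-1}1}_{L^2(\rho)}^{-1}.
\end{align*}
Here $\kappa(\lambda)<1$. The last equality follows from the Cauchy--Schwarz inequality and $(1-Y^\lambda)^{-1}1\geq0$. Neither number involves $\mathbf A$ or $V$.

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
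Let Assumption \ref{ass:meas} hold, with all $\alpha_j>0$ and $\rho$ subcritical. The following are equivalent:
\begin{enumerate}[(i)]
\item $e_N(\lambda)\to e_\infty(\lambda)$ for some $\lambda$ with $\kappa(\lambda)<1$;
\item $e_N(\lambda)\to e_\infty(\lambda)$ for every $\lambda$ with $\kappa(\lambda)<1$;
\item $Q_N$ $\Gamma$-converges to $Q_\infty$;
\item \eqref{eq:liminf} holds whenever $\psi_N\to\psi$ strongly;
\item the $H_N$ have a common lower bound and $H_N\to H_\infty$ in strong resolvent sense;
\item the $H_N$ have a common lower bound and $H_N\to H_\infty$ in trace-norm resolvent sense.
\end{enumerate}
\end{theorem}

Positivity of the $\alpha_j$ is itself necessary for (iv). Indeed $\min_j|\alpha_j|\to\infty$, as $\rho$ has no atoms. So if some $\alpha_j$ is negative for infinitely many $N$, then $\psi_N=|\alpha_j|^{-1/2}\gamma^\lambda_{x_j}\to0$ while $Q_N[\psi_N]\to-1$.

For general signs we therefore work with resolvents. Heuristically, weak convergence of the measures controls the interaction between distant centers, where the Green function is continuous, so that only the interaction at short distance can spoil the limit. To isolate it, put $\zeta_r:=\zeta\,\one_{\{|x|<r\}}$ for $0<r\leq1/2$, and define two self-adjoint operators on $L^2(\rho_N)\cong\C^N$ by
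\[
(S_N^rv)(x_i):=\sum_{j\neq i}\frac{\zeta_r(x_i-x_j)}{|\alpha_j|}\,v(x_j),\qquad (J_Nv)(x_i):=(\operatorname{sgn}\alpha_i)\,v(x_i).
\]
Thus $S_N^r1$ is the potential produced at each center by its neighbors within distance $r$. We call the centers \emph{dilute} if this potential is small at most of them:
\begin{equation}\label{eq:dilute}
\lim_{r\to0}\limsup_{N}\frac1N\,\#\big\{i\ \big|\ (S_N^r1)(x_i)>\eps\big\}=0\qquad\text{for every }\eps>0 .
\end{equation}
Under Assumption \ref{ass:comp} this is a property of the positions alone.

For $t\in\R$ let $H_N(t)$ be the operator with parameters $\alpha_j+t|\alpha_j|$, so that $H_N(0)=H_N$. Its mean-field limit should be
\[
H_\infty(t):=H_0-b_t\,\rho,\qquad b_t:=\frac{1+b}{2(t+1)}+\frac{1-b}{2(t-1)}=\frac{b-t}{1-t^2}\qquad(t\neq\pm1).
\]
The set of \emph{resonant couplings} is
\[
\Sigma:=\Big\{t\in\R\ \Big|\ \liminf_{r\to0}\,\liminf_N\,\dist\big(t,\sigma(S_N^r-J_N)\big)=0\Big\}.
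\]

\begin{theorem}[Arbitrary signs]\label{thm:signs}
Let Assumptions \ref{ass:meas} and \ref{ass:comp} hold, with $\rho$ infinitesimal, and put $\mathcal D_N(t):=(H_N(t)-i)^{-1}-(H_\infty(t)-i)^{-1}$.
\begin{enumerate}[(a)]
\item The following are equivalent:
\begin{enumerate}
\item[(a1)] the centers are dilute;
\item[(a2)] $\|\mathcal D_N(t)\|\to0$ in Lebesgue measure on every bounded interval;
\item[(a3)] there is a set of positive Lebesgue measure on which $\|\mathcal D_N(t)f\|\to0$ in measure for every $f\in L^2(\R^d)$.
\end{enumerate}
\item Let $I\subset\R\setminus\{\pm1\}$ be open and nonempty. Then $\|\mathcal D_N(t)\|\to0$ locally uniformly on $I$ if and only if the centers are dilute and $I\cap\Sigma=\varnothing$. In that case the convergence holds in trace norm.
\item Let $t\in\R\setminus\Sigma$, the centers being dilute or not. Every subsequence has a further subsequence along which $H_N(t)\to H_0-W\rho$ in trace-norm resolvent sense, where the real function $W\in L^\infty(\rho)$ is determined by
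\begin{equation}\label{eq:W}
\lim_{r\to0}\limsup_N\Big|\int f\,\big[(J_N+t-S_N^r)^{-1}1\big]\,\diff\rho_N-\int fW\,\diff\rho\Big|=0,\qquad f\in C(K).
\end{equation}
\end{enumerate}
\end{theorem}

The set $\Sigma$ is closed, by \eqref{eq:Sigma} below. Hence $H_N\to H_\infty$ as soon as the centers are dilute and $0\notin\Sigma$. Both conditions follow from a bound on the fraction of close pairs,
\[
\Pi_N(s):=N^{-2}\,\#\{(i,j)\mid 0<|x_i-x_j|<s\}.
\]

\begin{corollary}[Few close pairs]\label{cor:pairs}
Let Assumptions \ref{ass:meas} and \ref{ass:comp} hold and suppose that
\begin{equation}\label{eq:pairs}
\lim_{r\to0}\limsup_N\,\sup_{s\leq r}\,\zeta(s)^2\,\Pi_N(s)=0 .
\end{equation}
Then $\rho$ is infinitesimal and $H_N\to H_\infty$ in trace-norm resolvent sense. If all $\alpha_j$ are positive, then $Q_N$ $\Gamma$-converges to $Q_\infty$, and $\Xi_N^\lambda>0$ for large $N$ whenever $\kappa(\lambda)<1$.
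\end{corollary}

A minimal distance $cN^{-1/d}$ gives $\Pi_N(s)\leq Cs^d$, hence \eqref{eq:pairs}. The corollary therefore contains \cite[Theorem 2.1 and Corollary 2.1]{CCF26}, and it removes from the latter both the trapping hypothesis and the sign condition.

Finally, let $x_1,x_2,\dots$ be independent with a common non-atomic law $\mu$ on $K$. Let $\alpha_j=Na(x_j)$, with $a$ a real Borel function such that $c_1\leq|a|\leq c_2$. Both assumptions then hold almost surely, with $\rho=\mu/|a|$ and $m=\mu/a$. By $\Gamma$-convergence \emph{in probability} we mean that every subsequence has a further subsequence along which $\Gamma$-convergence holds almost surely. Consider the condition
\begin{equation}\label{eq:law}
\lim_{s\to0}\zeta(s)^2\,\PP\big(|x_1-x_2|<s\big)=0 .
\end{equation}

\begin{theorem}[Random centers]\label{thm:random}\mbox{}
\begin{enumerate}[(a)]
\item If \eqref{eq:law} holds, then $\rho$ is infinitesimal and $H_N\to H_\infty$ in trace-norm resolvent sense, in probability.
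\item Let $a>0$ and let $\rho$ be subcritical. Then $Q_N$ $\Gamma$-converges to $Q_\infty$ in probability if and only if \eqref{eq:law} holds.
\item If $\rho$ is infinitesimal, then the centers are almost surely dilute.
\end{enumerate}
\end{theorem}

For $d=3$, condition \eqref{eq:law} holds whenever $\EE|x_1-x_2|^{-2}<\infty$, in particular for densities in $L^{3/2}$. It just fails for the uniform law on a sphere. Random centers on a sphere thus satisfy (a2) of Theorem \ref{thm:signs}, although their forms do not $\Gamma$-converge.

\begin{remark}[Clusters change the limit]
Let $N$ be even, $\alpha_j=N$ and $\rho=U\diff x$ with $U$ bounded. Arrange the centers in pairs of length $s_N$, where $\zeta(s_N)=\beta N$ and $\beta>0$, with different pairs at distance at least $cN^{-1/d}$. By the Schur test, $S_N^r$ equals $\beta$ times the exchange of partners, up to an error whose norm vanishes as $r\to0$, uniformly in large $N$. So $\Sigma=\{-1\pm\beta\}$, and for $\beta\neq1$ Theorem \ref{thm:signs}(c) gives $H_N\to H_0-U/(1-\beta)$. For $\beta>1$, attractive centers produce a repulsive potential.
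\end{remark}

\begin{remark}[No smaller minimal distance suffices]
Let $\theta_N\to0$. We show that $|x_i-x_j|\geq\theta_NN^{-1/d}$ does not imply convergence. Take $N=n^d$, $\alpha_j=N$, and the lattice of spacing $1/n$ in the unit cube. Fix $\lambda$ with $\kappa(\lambda)<1$. Let $k=\lceil\eps_Nn\rceil$, where $\eps_N\to0$ so slowly that $k\to\infty$ and $\eps_N^d\zeta(\theta_N)\to\infty$. Contract a corner block of $k^d$ points towards the corner by a factor $\theta\in[\theta_N,1]$. This does not change $\rho$.

For $\theta=1$ we have $\Xi_N^\lambda>0$ by Corollary \ref{cor:pairs}. For $\theta=\theta_N$, the uniform probability vector $q$ on the block satisfies $\bar q\cdot\Xi_N^\lambda q\leq\eps_N^{-d}-\frac12\zeta(\theta_N)+C<0$, by Lemma \ref{lem:green}. Hence $-\lambda^2\in\sigma(H_N)$ for some intermediate $\theta$, whereas $H_\infty\geq-\kappa(\lambda)\lambda^2$. Norm resolvent convergence fails, and by Theorem \ref{thm:gamma} so does $\Gamma$-convergence.

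The same argument applies if a single lattice point is moved towards a neighbor. The centers then remain dilute. So resonances are a real obstruction, and even finitely many exceptional centers need some control (compare \cite[Remark 2.5]{CCF26}).
\end{remark}

\begin{remark}[Scope]
If some $\alpha_j$ are negative, or more generally if the $H_N$ have no common lower bound, our results do not decide resolvent convergence at an individual coupling $t\in\Sigma$. We do not study rates of convergence.
\end{remark}

\section{Preliminaries}\label{sec:prel}

Inner products are antilinear in the first entry, and $D_r(x)$ is the open ball of center $x$ and radius $r$. We shall often use that
\begin{equation}\label{eq:doubling}
\zeta(s)\leq2\zeta(2s)\qquad\text{for }s\leq1/4 .
\end{equation}

\subsection{Green functions}
We take the following facts from \cite{BGP07}; see also \cite[Remark 2.2 and \S3.3]{CCF26}. The kernel $G_0^\lambda$ is Hermitian and continuous off the diagonal, and
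\begin{equation}\label{eq:dia}
|G_0^\lambda(x,y)|\leq g^\lambda(x-y).
\end{equation}
The map $x\mapsto\gamma_x^\lambda\in L^2(\R^d)$ is continuous, $(R_0^\lambda f)(x)=\ip{\gamma_x^\lambda}{f}$, and $C_c^\infty\subset\dom(H_0)\subset H^2_{\rm loc}$. The resolvent identity then gives, for $x\neq y$,
\begin{equation}\label{eq:gammares}
\gamma_x^{\lambda'}=(H_0+\lambda^2)R_0^{\lambda'}\gamma_x^\lambda,\qquad
(\lambda'^2-\lambda^2)\ip{\gamma_x^\lambda}{\gamma_y^{\lambda'}}=(G_0^\lambda-G_0^{\lambda'})(x,y).
\end{equation}
In particular $h^\lambda(x)=(\lambda^2-\lambda_0^2)\ip{\gamma_x^{\lambda_0}}{\gamma_x^\lambda}$ is continuous, and nonnegative for $\lambda\geq\lambda_0$. The next lemma is a weak form of \cite[Lemma 3.3]{CCF26}; we include a direct proof.

\begin{lemma}\label{lem:green}
The difference $G_0^\lambda(x,y)-\zeta(x-y)$ is bounded for $x,y\in K$, $x\neq y$.
\end{lemma}

\begin{proof}
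Let $\chi\in C_c^\infty(D_1(0))$ equal $1$ near $0$, and set $u_y(x):=e^{-i\mathbf A(y)\cdot(x-y)}(\chi\zeta)(x-y)$. Then $u_y(x)-\zeta(x-y)$ is bounded on $K\times K$. The phase replaces $\mathbf A(x)$ by $\mathbf A(x)-\mathbf A(y)=O(|x-y|)$. Hence, in the sense of distributions and uniformly in $y\in K$,
\[
\big((-i\nabla+\mathbf A)^2+V+\lambda^2\big)u_y=\delta_y+F_y,\qquad |F_y|\leq C(1+V)\,g^\lambda(\cdot-y)\,\one_{D_1(y)} .
\]
Testing with $R_0^\lambda f\in H^2_{\rm loc}$, $f\in C_c^\infty$, we obtain $u_y=\gamma_y^\lambda+\int G_0^\lambda(\cdot,z)F_y(z)\,\diff z$. By \eqref{eq:dia} and H\"older's inequality, the integral is bounded by $C\|1+V\|_{L^p(D_1(y))}\|g^\lambda\|^2_{L^{2p'}}$. This is finite because $2p'<3$.
\end{proof}

\subsection{Schr\"odinger operators with measures}
Suppose that $\kappa(\lambda)<\infty$. Let $B^\lambda$ be the operator on $L^2(\rho)$ with kernel $G_0^\lambda$, so that $\|B^\lambda\|\leq\kappa(\lambda)$ by \eqref{eq:dia}. Define the Hilbert--Schmidt operator $\GG:L^2(\rho)\to L^2(\R^d)$ and, for complex $W$ with $\|W\|_{L^\infty(\rho)}\kappa(\lambda)<1$, the trace class operator $F[W]$ by
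\[
\GG v:=\int v(x)\gamma_x^\lambda\,\diff\rho(x),\qquad F[W]:=\GG(1-WB^\lambda)^{-1}W\GG^* .
\]
For $H_0=-\Delta$, the resolvent formula in the next lemma goes back to \cite{BEKS94}.

\begin{lemma}\label{lem:limit}
We have $\GG v\in\dom[Q_0]$ and $\|\GG v\|_\lambda^2=\ip{v}{B^\lambda v}$. Restriction to $K$ extends from $\dom(H_0)$ to a map $\tau:\dom[Q_0]\to L^2(\rho)$ with $\|\tau\psi\|^2\leq\kappa(\lambda)\|\psi\|_\lambda^2$. For real $W$ as above, the form $Q_0[\psi]-\int W|\tau\psi|^2\diff\rho$ defines a self-adjoint operator $H_0-W\rho\geq-\|W\|_\infty\kappa(\lambda)\lambda^2$, and
\[
(H_0-W\rho+\lambda^2)^{-1}-R_0^\lambda=F[W].
\]
The map $W\mapsto F[W]$ is injective.
\end{lemma}

\begin{proof}
By the spectral theorem and \eqref{eq:gammares}, with values in $[0,\infty]$,
\[
\|\GG v\|^2_\lambda=\lim_{\lambda'\to\infty}\lambda'^2\ip{\GG v}{(H_0+\lambda^2)R_0^{\lambda'}\GG v}
=\lim_{\lambda'\to\infty}\frac{\lambda'^2}{\lambda'^2-\lambda^2}\ip{v}{(B^\lambda-B^{\lambda'})v}=\ip{v}{B^\lambda v}.
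\]
The last step uses \eqref{eq:dia} and dominated convergence. For $\psi\in\dom(H_0)$ we have $\ip{\GG v}{\psi}_\lambda=\int\bar v\psi\,\diff\rho$. So $\GG$ is injective, and $\tau$ is the adjoint of $\GG:L^2(\rho)\to(\dom[Q_0],\|\cdot\|_\lambda)$. This gives the bound on $\tau$, as well as $\tau\GG=B^\lambda$ and $\tau R_0^\lambda=\GG^*$. The KLMN theorem defines $H_0-W\rho$. The equation $(H_0-W\rho+\lambda^2)\psi=f$ reads $\psi=R_0^\lambda f+\GG W\tau\psi$, and applying $W\tau$ gives the resolvent formula.

If $F[W]=F[W']$, then the injectivity of $\GG$ gives $(1-WB^\lambda)^{-1}W=W'(1-B^\lambda W')^{-1}$. Clearing the inverses yields $W=W'$.
\end{proof}

\subsection{Resolvents and $\Gamma$-convergence}
For self-adjoint $H,H'$ and $z,z'$ in both resolvent sets,
\begin{equation}\label{eq:transfer}
(H-z')^{-1}-(H'-z')^{-1}=\frac{H-z}{H-z'}\,\Big[(H-z)^{-1}-(H'-z)^{-1}\Big]\,\frac{H'-z}{H'-z'} .
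\end{equation}
For $z=-\lambda^2$ and $z'=i$ the outer factors have norm at most $2+\lambda^2$. So it suffices to prove convergence in norm, or in trace norm, at the point $-\lambda^2$.

The next lemma is a variant of \cite[Theorem 13.6]{DM93}. Our forms may take negative values, so the weak inequality \eqref{eq:liminf} needs a compactness argument.

\begin{lemma}\label{lem:mosco}
In the setting of Theorem \ref{thm:gamma}, {\rm(v)} implies {\rm(iv)} and {\rm(vi)} implies {\rm(iii)}.
\end{lemma}

\begin{proof}
For $L>0$ let $f_L(s)=\min\{s,L\}$, modified below the spectra of $H_0,H_N,H_\infty$ so that $f_L-L\in C_c(\R)$. Then $Q_N[\psi_N]\geq\ip{\psi_N}{f_L(H_N)\psi_N}$. Moreover $f_L(H_N)\to f_L(H_\infty)$, strongly under (v) and in norm under (vi) \cite[Theorem VIII.20]{RS80}. If $\psi_N\to\psi$ strongly, it follows that
\[
\liminf_NQ_N[\psi_N]\geq\ip{\psi}{f_L(H_\infty)\psi}.
\]
Under (vi) this also holds if $\psi_N\to\psi$ weakly. Indeed, the resolvents of $H_\infty$ and $H_0$ differ by a compact operator, so $f_L(H_\infty)$ is a compact perturbation of $f_L(H_0)\geq0$, and its form is weakly lower semicontinuous. Letting $L\to\infty$ gives \eqref{eq:liminf}.

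For $\lambda$ large and $\psi=(H_\infty+\lambda^2)^{-1}f$, put $\psi_N=(H_N+\lambda^2)^{-1}f$. Then $\psi_N\to\psi$ and $Q_N[\psi_N]=\ip{f}{\psi_N}-\lambda^2\|\psi_N\|^2\to Q_\infty[\psi]$. Since $\dom(H_\infty)$ is a form core, a diagonal argument covers all $\psi\in\dom[Q_\infty]$.
\end{proof}

\subsection{Dependence on the coupling}
The two lemmas below are classical in substance. The first is the finite-dimensional case of the weak $L^1$ bound for resolvents, see \cite[\S3]{AENSS06}. The second is a form of the Khinchin--Ostrowski theorem, together with a converse.

\begin{lemma}\label{lem:weakL1}
Let $T$ be self-adjoint on a finite-dimensional Hilbert space, and let $X_1,X_2$ map that space into $L^2(\R^d)$. For $s>0$,
\[
\big|\{t\in\R\mid\|X_1(t-T)^{-1}X_2^*\|>s\}\big|\leq4s^{-1}\|X_1\|_{\rm HS}\|X_2\|_{\rm HS}.
\]
\end{lemma}

\begin{proof}
We may assume $X_1,X_2\neq0$. Let $Xv=(cX_1v,c^{-1}X_2v)$, with $c>0$ chosen so that $\|X\|_{\rm HS}^2=2\|X_1\|_{\rm HS}\|X_2\|_{\rm HS}$. The operator in the statement is a block of $X(t-T)^{-1}X^*$. If the latter has an eigenvalue $\beta$ with $|\beta|>s$, then $t$ is an eigenvalue of $T+\beta^{-1}X^*X$. So, for some $k$, the number $t$ lies between the $k$-th eigenvalues of $T-s^{-1}X^*X$ and $T+s^{-1}X^*X$. The lengths of these intervals add up to $2s^{-1}\operatorname{tr}X^*X$.
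\end{proof}

\begin{lemma}\label{lem:boundary}
Let $0<\kappa\leq1/2$, let $\Omega=\{t\in\C\mid\dist(t,\{\pm1\})>\kappa\}$, and let $E\subset\Omega\cap\R$ be compact with $|E|>0$. Let $\varphi$ be holomorphic in $\Omega$ and real on $\Omega\cap\R$. Let $\varphi_N$ be real rational functions with $\Im\varphi_N\leq0$ in the upper half-plane $\C^+$. Then $\varphi_N\to\varphi$ in measure on $E$ if and only if $\varphi_N(t)\to\varphi(t)$ whenever $\Im t\geq1$.
\end{lemma}

\begin{proof}
Put $\theta_N=(\varphi_N+i)/(\varphi_N-i)$ and define $\theta$ likewise. Then $|\theta_N|\leq1$ in $\C^+$ and $|\theta_N|=1$ on $\R$. The function $\theta$ is meromorphic in $\Omega$, holomorphic near $E$, and never equal to $1$. Each of the two convergences may be tested on $\theta_N$ and along subsequences. So we may assume that $\theta_N\to\theta_*$ weakly-$*$ in $L^\infty(\R)$. By the Poisson formula, $\theta_N$ converges pointwise in $\C^+$ to a bounded holomorphic function with boundary values $\theta_*$, which we also call $\theta_*$.

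If $\theta_N\to\theta$ in measure on $E$, then $\theta_*=\theta$ a.e.\ on $E$. A bounded holomorphic function on a half-disc whose boundary values vanish on a set of positive measure is zero \cite{Ko98}. As $\Omega\cap\C^+$ is connected, $\theta_*=\theta$ on that set, which contains $\{\Im t\geq1\}$.

Conversely, if $\theta_*=\theta$ for $\Im t\geq1$, then $\theta_*=\theta$ on $\Omega\cap\C^+$, hence a.e.\ on $E$. So $\theta_N\to\theta$ weakly in $L^2(E)$. Since $|\theta_N|=|\theta|=1$ on $E$, the convergence is strong.
\end{proof}

\section{Proofs}\label{sec:proofs}

Whenever Assumption \ref{ass:meas} holds and $\rho$ has no atoms, the compactness of $K$ gives
\begin{equation}\label{eq:noatoms}
\lim_{r\to0}\limsup_N\sup_x\rho_N(D_r(x))=0,\qquad\lim_{r\to0}\sup_x\rho(D_r(x))=0,\qquad\min_j|\alpha_j|\to\infty .
\end{equation}

\subsection{Proof of the criterion for $\Gamma$-convergence}
In this subsection the hypotheses of Theorem \ref{thm:gamma} are in force and $\kappa(\lambda)<1$. We expand the resolvent as a sum over paths through the centers. The criterion says that no weight is lost in the limit, either on very long paths or on paths with a very short step.

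\begin{proposition}[Sufficiency]\label{prop:suff}
If $\liminf_Ne_N(\lambda)\geq e_\infty(\lambda)$, then $e_N(\lambda)\to e_\infty(\lambda)$ and {\rm(vi)} holds.
\end{proposition}

\begin{proof}
Let $Y_N$ be the operator on $L^2(\rho_N)$ whose kernel is $g^\lambda(x-y)$ off the diagonal and $0$ on it. For large $N$ we have $e_N(\lambda)>0$. The substitution $q_j=v(x_j)/\alpha_j$ gives
\begin{equation}\label{eq:pos}
\ip{v}{(1-Y_N)v}\geq e_N(\lambda)\ip{1}{v}^2\qquad\text{for }v\geq0 .
\end{equation}
As the kernel of $Y_N$ is symmetric and nonnegative, it follows that $\|Y_N\|<1$. Put $Z_N:=\sum_{n\geq0}\ip{1}{Y_N^n1}$. The choice $v=(1-Y_N)^{-1}1$ in \eqref{eq:pos} yields $Z_N\leq1/e_N(\lambda)$.

Consider the locally compact space of paths
\[
\mathcal O:=\bigsqcup_{n\geq0}\{(y_0,\dots,y_n)\in K^{n+1}\mid y_{k-1}\neq y_k\text{ for all }k\}.
\]
Let $P_N$ be the measure equal to $\prod_{k=1}^ng^\lambda(y_{k-1}-y_k)\,\rho_N^{\otimes(n+1)}$ on the $n$-th component, and define $P$ in the same way from $\rho$. Their total masses are $Z_N$ and $1/e_\infty(\lambda)$. Assumption \ref{ass:meas} gives $\int f\diff P_N\to\int f\diff P$ for $f\in C_c(\mathcal O)$, so $\liminf Z_N\geq1/e_\infty(\lambda)$. Together with the hypothesis and $Z_N\leq1/e_N(\lambda)$, this shows that $e_N(\lambda)\to e_\infty(\lambda)$ and $P_N(\mathcal O)\to P(\mathcal O)$. Consequently, for every $\eps>0$ there is $\chi\in C_c(\mathcal O;[0,1])$ such that
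\begin{equation}\label{eq:tight}
\lim_N\int(1-\chi)\,\diff P_N=\int(1-\chi)\,\diff P<\eps .
\end{equation}

Let $\lambda'=\max\{\lambda,\lambda_0\}$ and $\Xi=\Xi_N^{\lambda'}$. Then $\Xi_{jj}\geq\alpha_j$, and $|\Xi_{ij}|\leq g^\lambda(x_i-x_j)$ for $i\neq j$. Since $\|Y_N\|<1$, we get $\Xi>0$, hence $H_N\geq-\lambda'^2$ for large $N$. For the same reason, the Neumann series of $\Xi^{-1}$ around the diagonal of $\Xi$ converges absolutely. Inserting it in \eqref{eq:krein}, we find
\[
(H_N+\lambda'^2)^{-1}-R_0^{\lambda'}=\int_{\mathcal O}\Theta_N\,\Phi\,\diff P_N,
\]
where
\[
\Phi(y_0,\dots,y_n)=\prod_{k=1}^n\frac{G_0^{\lambda'}(y_{k-1},y_k)}{g^\lambda(y_{k-1}-y_k)}\;|\gamma^{\lambda'}_{y_0}\rangle\langle\gamma^{\lambda'}_{y_n}|,\qquad
\Theta_N(x_{j_0},\dots,x_{j_n})=\prod_{k=0}^n\frac{\alpha_{j_k}}{\Xi_{j_kj_k}} .
\]
The map $\Phi$ is bounded and continuous from $\mathcal O$ to the trace class. Moreover $0<\Theta_N\leq1$, and $\Theta_N\to1$ uniformly for each fixed $n$, by \eqref{eq:noatoms}. By a partition of unity, $\chi\Phi$ is a uniform limit of finite sums $\sum_lf_lT_l$, with $f_l\in C_c(\mathcal O)$ and fixed trace class operators $T_l$. Hence $\int\chi\Theta_N\Phi\,\diff P_N\to\int\chi\Phi\,\diff P$ in trace norm. By \eqref{eq:tight} the cutoff $\chi$ can be removed. Finally, Lemma \ref{lem:limit} at the point $\lambda'$ gives
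\[
\int\Phi\,\diff P=\sum_{n\geq0}\GG(B^{\lambda'})^n\GG^*=(H_\infty+\lambda'^2)^{-1}-R_0^{\lambda'}.\qedhere
\]
\end{proof}

\begin{proposition}[Necessity]\label{prop:nec}
If {\rm(iv)} holds, then $\liminf_Ne_N(\lambda)\geq e_\infty(\lambda)$.
\end{proposition}

\begin{proof}
We may assume that the lower limit is not $+\infty$. Let $q=q^N$ be a minimizer for $e_N(\lambda)$. Property (iv) is inherited by subsequences. So we may also assume that $e_N(\lambda)$ tends to its lower limit and that $\nu_N:=\sum_jq_j\delta_{x_j}$ converges weakly to a probability measure $\nu$. We have
\begin{equation}\label{eq:compare}
\bar q\cdot\Xi_N^\lambda q=e_N(\lambda)+\iint k\,\diff\nu_N\,\diff\nu_N,
\end{equation}
where $k(x,y)=g^\lambda(x-y)-G_0^\lambda(x,y)$ for $x\neq y$ and $k(x,x)=h^\lambda(x)$. The kernel $k$ is continuous off the diagonal, and bounded by Lemma \ref{lem:green}. Thus $L:=\liminf\bar q\cdot\Xi_N^\lambda q<+\infty$.

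The functions $\psi_N=\sum_jq_j\gamma^\lambda_{x_j}$ converge strongly to $\psi=\int\gamma_x^\lambda\,\diff\nu(x)$. Applying (iv) to $\phi+\psi_N$ and using \eqref{eq:QN}, we get
\[
L\geq Q_\infty[\phi+\psi]+\lambda^2\|\phi+\psi\|^2-\|\phi\|_\lambda^2\qquad\text{for all }\phi\in\dom[Q_0].
\]
The choice $\phi=0$ shows that $\psi\in\dom[Q_0]$. Now take $\phi=\eta-\psi$ with $\eta\in C_c^\infty$. Since $\ip{\eta}{\psi}_\lambda=\int\bar\eta\,\diff\nu$,
\[
L\geq2\Re\int\bar\eta\,\diff\nu-\int|\eta|^2\diff\rho-\|\psi\|_\lambda^2 .
\]
It follows that $\eta\mapsto\int\bar\eta\,\diff\nu$ is bounded in the norm of $L^2(\rho)$. So $\nu=v\rho$ with $0\leq v\in L^2(\rho)$, and $\psi=\GG v$. Taking the supremum over $\eta$ and using Lemma \ref{lem:limit}, we obtain $L\geq\ip{v}{(1-B^\lambda)v}$.

Since $\nu$ has no atoms, $\nu\otimes\nu$ does not charge the diagonal. The integral in \eqref{eq:compare} therefore converges to $\iint k\,\diff\nu\,\diff\nu=\ip{v}{(Y^\lambda-B^\lambda)v}$. Hence $\lim e_N(\lambda)\geq\ip{v}{(1-Y^\lambda)v}\geq e_\infty(\lambda)$.
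\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Proposition \ref{prop:suff} gives (i)$\Rightarrow$(vi). Lemma \ref{lem:mosco} gives (vi)$\Rightarrow$(iii) and (v)$\Rightarrow$(iv). The two propositions together give (iv)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(i), (iii)$\Rightarrow$(iv) and (vi)$\Rightarrow$(v) are trivial.
\end{proof}

\subsection{Reduction to the short-range interaction}\label{subsec:red}
Let $\omega(r)$ be the norm of the kernel $\zeta_r(x-y)$ on $L^2(\rho)$. For fixed $\lambda$ and small $r$ we have $\zeta_r\leq2g^\lambda$. For $\lambda\geq1$ and $r\leq1/2$ we have $g^\lambda\leq C\zeta_r+g^\lambda(r)$, with an absolute constant $C$. Therefore
\begin{equation}\label{eq:omega}
\rho\text{ is infinitesimal}\quad\Longleftrightarrow\quad\omega(r)\to0\text{ as }r\to0 .
\end{equation}
From here to the end of \S\ref{subsec:signs} the hypotheses of Theorem \ref{thm:signs} are in force.

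Let $B_N^\lambda$ be the operator on $L^2(\rho_N)$ whose kernel is $G_0^\lambda$ off the diagonal and $-h^\lambda$ on it, and let $\GG_Nv=\int v(x)\gamma_x^\lambda\,\diff\rho_N(x)$. The Hilbert--Schmidt norms of the $\GG_N$ are bounded. Under the substitution $q_j=v(x_j)/|\alpha_j|$, the matrix $\Xi_N^\lambda$ of $H_N(t)$ becomes $J_N+t-B_N^\lambda$. So $-\lambda^2\in\sigma(H_N(t))$ if $t\in\sigma(B_N^\lambda-J_N)$, and for all other real $t$
\begin{equation}\label{eq:FN}
(H_N(t)+\lambda^2)^{-1}-R_0^\lambda=F_N(t):=\GG_N(J_N+t-B_N^\lambda)^{-1}\GG_N^* .
\end{equation}
We use $F_N(t)$ and $b_t$ for complex $t$ as well. Note that $|b_t|\leq1/\dist(t,\{\pm1\})$.

For a kernel $k$, let $\|k\|_N$ and $\|k\|_\rho$ be its operator norms on $L^2(\rho_N)$ and $L^2(\rho)$. Call $k$ \emph{elementary} if it is a finite sum of products $\phi(x)\overline{\psi(y)}$ with $\phi,\psi\in C(K)$. For such kernels $\|k\|_N\to\|k\|_\rho$, because the norm depends continuously on the Gram matrix of the factors. By uniform approximation, the same is true for all continuous kernels.

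\begin{lemma}\label{lem:split}
There is a sequence $r_N\to0$ such that $S_N:=S_N^{r_N}$ satisfies
\begin{equation}\label{eq:rN}
\lim_{r\to0}\limsup_N\|S_N^r-S_N\|=0 .
\end{equation}
For all $\lambda,\eps>0$ there is an elementary kernel $k$ such that $\|B^\lambda-k\|_\rho\leq\eps$ and $\limsup_N\|B_N^\lambda-S_N-k\|_N\leq\eps$. In particular,
\begin{equation}\label{eq:small}
\limsup_N\|B_N^\lambda-S_N\|\leq\kappa(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
For $r'<r\leq1/4$ there is a continuous kernel between $\zeta\one_{\{r'\leq|x|<r\}}$ and $\zeta_{2r}$. Hence $\limsup_N\|S_N^r-S_N^{r'}\|\leq\omega(2r)$. Choose increasing integers $N_n$ such that $\|S_N^{1/l}-S_N^{1/n}\|\leq\omega(2/l)+1/n$ for $4\leq l\leq n$ and $N\geq N_n$. Put $r_N=1/n$ for $N_n\leq N<N_{n+1}$. Then \eqref{eq:rN} follows from \eqref{eq:omega} and the monotonicity of $\zeta_r$ in $r$.

Let $0\leq\chi_r\leq1$ be continuous, equal to $1$ for $|x|\leq r/2$ and to $0$ for $|x|\geq r$. The kernel $k_r=(1-\chi_r(x-y))G_0^\lambda(x,y)$ is continuous. Let $r_N\leq r/2$. By Lemma \ref{lem:green}, the kernel of $B_N^\lambda-S_N-k_r$ is bounded in modulus by $C\one_{\{|x-y|<r\}}$ plus the kernel of $S_N^r-S_N$. The Schur test gives
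\[
\|B_N^\lambda-S_N-k_r\|_N\leq C\sup_x\rho_N(D_r(x))+\|S_N^r-S_N\|,
\]
and similarly $\|B^\lambda-k_r\|_\rho\leq C\sup_x\rho(D_r(x))+\omega(r)$. Take $r$ small, use \eqref{eq:noatoms}, and approximate $k_r$ uniformly by an elementary kernel $k$. Finally, \eqref{eq:small} follows from $\|k\|_N\to\|k\|_\rho\leq\kappa(\lambda)+\eps$.
\end{proof}

We fix $r_N$ from now on and put $T_N(t):=J_N+t-S_N$. By \eqref{eq:rN} and Assumption \ref{ass:comp},
\begin{gather}
\Sigma=\{t\in\R\mid\liminf\nolimits_N\dist(t,\sigma(S_N-J_N))=0\},\label{eq:Sigma}\\
\text{the centers are dilute}\quad\Longleftrightarrow\quad\rho_N\{S_N1>\eps\}\to0\text{ for every }\eps>0.\label{eq:dilute2}
\end{gather}

\begin{proposition}\label{prop:key}
Let $t_N\in\C$ and suppose that $T_N=T_N(t_N)$ satisfies $\|T_N^{-1}\|\leq M$ for large $N$. Then the measures $\nu_N:=(T_N^{-1}1)\rho_N$ have bounded total variation. If $\nu_N\to\nu$ weakly along a subsequence, then $\nu=W\rho$ with $|W|\leq M$. Along that subsequence, $F_N(t_N)\to F[W]$ in trace norm for every $\lambda$ with $M\kappa(\lambda)<1$.
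\end{proposition}

\begin{proof}
The total variation of $\nu_N$ is at most $M\rho_N(K)$. Let $\psi$ be Lipschitz, and regard it as a multiplication operator. The kernel of $[S_N,\psi]$ is bounded by $C\one_{\{|x-y|<r_N\}}$, since $|x|\zeta(x)$ is bounded near $0$. By \eqref{eq:noatoms}, $\|[T_N^{-1},\psi]\|\leq M^2\|[S_N,\psi]\|\to0$. Hence
\begin{equation}\label{eq:matrix}
\ip{\phi}{T_N^{-1}\psi}_{L^2(\rho_N)}\longrightarrow\int\bar\phi\,\psi\,\diff\nu
\end{equation}
for Lipschitz $\phi,\psi$, and by density for all $\phi,\psi\in C(K)$. The choice $\phi=\psi=\sqrt f$ gives $|\int f\diff\nu|\leq M\int f\diff\rho$ for continuous $f\geq0$. So $\nu=W\rho$ with $|W|\leq M$.

Put $C_N=B_N^\lambda-S_N$. We have
\[
F_N(t_N)=\sum_{n\geq0}\GG_NT_N^{-1}(C_NT_N^{-1})^n\GG_N^*,\qquad F[W]=\sum_{n\geq0}\GG W(B^\lambda W)^n\GG^* .
\]
By \eqref{eq:small} both series converge in trace norm, uniformly for large $N$, so it suffices to compare their $n$-th terms. Replace $C_N$ and $B^\lambda$ by the elementary kernel of Lemma \ref{lem:split}. Approximate $\gamma_x^\lambda$, uniformly on $K$, by a finite sum $\sum_l\phi_l(x)f_l$ with $\phi_l\in C(K)$ and $f_l\in L^2(\R^d)$. This changes $\GG_N$ and $\GG$ by little in Hilbert--Schmidt norm. So both terms change by an arbitrarily small amount in trace norm. After these replacements, each term is a linear combination of the finitely many operators $|f_l\rangle\langle f_{l'}|$. The coefficients are the same polynomials in the left and right sides of \eqref{eq:matrix}, respectively, so they converge.
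\end{proof}

\subsection{The role of diluteness}
Put $\Lambda=c_2/c_1$. The next proof separates good and bad centers, as is done for perforated domains in \cite{GHV18}.

\begin{lemma}\label{lem:dil1}
Let the centers be dilute. If $t_N\to t\in\C\setminus\{\pm1\}$ and $\|T_N(t_N)^{-1}\|$ is bounded for large $N$, then $(T_N(t_N)^{-1}1)\rho_N\to b_t\rho$ weakly.
\end{lemma}

\begin{proof}
By \eqref{eq:dilute} and monotonicity in $r$, there are $\eps_N\to0$ such that the set of centers $\mathcal A_N=\{S_N^{2r_N}1\leq\eps_N\}$ satisfies $\rho_N(K\setminus\mathcal A_N)\to0$. We claim that
\begin{equation}\label{eq:maxprinc}
S_N\one_{\mathcal A_N}\leq(2+\Lambda)\eps_N\qquad\text{at every center.}
\end{equation}
This is clear on $\mathcal A_N$. Let $x_i\notin\mathcal A_N$ and let $x_l$ be a nearest point of $\mathcal A_N$. Any other $x_j\in\mathcal A_N$ satisfies $|x_j-x_l|\leq2|x_j-x_i|$, so $\zeta_{r_N}(x_i-x_j)\leq2\zeta_{2r_N}(x_l-x_j)$ by \eqref{eq:doubling}. These points therefore contribute at most $2\eps_N$. The point $x_l$ contributes $\zeta_{r_N}(x_i-x_l)/|\alpha_l|\leq\Lambda\zeta_{r_N}(x_l-x_i)/|\alpha_i|\leq\Lambda\eps_N$. This proves \eqref{eq:maxprinc}.

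Let $v_N=(J_N+t_N)^{-1}\one_{\mathcal A_N}$. As $|v_N|\leq C\one_{\mathcal A_N}$, \eqref{eq:maxprinc} gives $T_N(t_N)v_N=\one_{\mathcal A_N}-S_Nv_N=1+o(1)$ in $L^2(\rho_N)$. Hence $T_N(t_N)^{-1}1=(J_N+t_N)^{-1}1+o(1)$ in $L^2(\rho_N)$. It remains to note that $((J_N+t_N)^{-1}1)\rho_N=(m_N-t_N\rho_N)/(1-t_N^2)$.
\end{proof}

For the converse we must exclude cancellations between centers of opposite signs, without any bound on $\|S_N\|$. A maximal inequality does this.

\begin{lemma}\label{lem:dil2}
If $\ip{1}{T_N(t)^{-1}1}\to\int b_t\,\diff\rho$ whenever $\Im t\geq1$, then the centers are dilute.
\end{lemma}

\begin{proof}
Let $\sigma_N$ be the spectral measure of $J_N-S_N$ in the vector $1$. By hypothesis, its Stieltjes transform converges to that of
\[
\sigma_\infty=\tfrac12(\rho(K)+m(K))\,\delta_1+\tfrac12(\rho(K)-m(K))\,\delta_{-1}.
\]
The total masses converge too, so $\sigma_N\to\sigma_\infty$ weakly. The real vector $u_N:=\one_{[-2,2]}(J_N-S_N)1$ then satisfies
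\[
\|u_N-1\|\to0,\qquad\|S_Nu_N\|\leq3\|1\|,\qquad\ip{1}{(J_N-S_N)u_N}=\int_{[-2,2]}s\,\diff\sigma_N(s)\to m(K).
\]
Since also $\ip{1}{J_Nu_N}\to m(K)$, we get $\ip{1}{S_Nu_N}\to0$.

Let $f_N=|u_N-1|$ and let $\mathcal Mf_N$ be its centered maximal function with respect to $\rho_N$. The weak $(1,1)$ inequality holds for every Radon measure on $\R^d$, with a constant depending only on $d$ \cite[Theorem 2.19]{Ma95}. So the set $\mathcal E_N=\{\mathcal Mf_N\leq\frac1{2(1+\Lambda)}\}$ satisfies $\rho_N(K\setminus\mathcal E_N)\to0$.

If a ball $D=D_s(x_i)$ contains another center, then $\rho_N(D)\leq(1+\Lambda)\rho_N(D\setminus\{x_i\})$. Hence, for every such ball and trivially for the others,
\[
\int_{D\setminus\{x_i\}}f_N\,\diff\rho_N\leq(1+\Lambda)\,\mathcal Mf_N(x_i)\,\rho_N(D\setminus\{x_i\}).
\]
The superlevel sets of $\zeta_{r_N}$ are balls. Integrating over the levels, we get $S_Nf_N\leq(1+\Lambda)(\mathcal Mf_N)\,S_N1$. Thus $S_Nu_N\geq S_N1-S_Nf_N\geq\frac12S_N1$ on $\mathcal E_N$, and
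\[
\frac12\int_{\mathcal E_N}S_N1\,\diff\rho_N\leq\ip{1}{S_Nu_N}+\rho_N(K\setminus\mathcal E_N)^{1/2}\|S_Nu_N\|\longrightarrow0 .
\]
By \eqref{eq:dilute2}, the centers are dilute.
\end{proof}

\subsection{Proof of the criteria for resolvent convergence}\label{subsec:signs}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
(c) By \eqref{eq:Sigma}, $\|T_N(t)^{-1}\|$ is bounded for large $N$. Apply Proposition \ref{prop:key} with $\lambda$ large, and then \eqref{eq:FN}, Lemma \ref{lem:limit} and \eqref{eq:transfer}. The function $W$ is real because $T_N(t)$ is a real matrix. Formula \eqref{eq:W} follows from \eqref{eq:rN}.

(a) The implication (a2)$\Rightarrow$(a3) is trivial. For the other two, it suffices to work on a compact set $E\subset\R\setminus\{\pm1\}$ of positive measure. Choose $\lambda$ such that
\[
\kappa(\lambda)\leq\tfrac12\min\{1,\dist(E,\{\pm1\})\}.
\]
For each $f\in L^2(\R^d)$, Lemma \ref{lem:boundary} applies to $\varphi_N(t)=\ip{f}{F_N(t)f}$ and $\varphi(t)=\ip{f}{F[b_t]f}$. For $\Im t\geq1$, Proposition \ref{prop:key} applies with $M=1$.

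Assume (a1). Lemma \ref{lem:dil1} and Proposition \ref{prop:key} give $F_N(t)\to F[b_t]$ for $\Im t\geq1$. By Lemma \ref{lem:boundary} and polarization, $\|\mathsf P(F_N(t)-F[b_t])\mathsf P\|\to0$ in measure on $E$ for every orthogonal projection $\mathsf P$ of finite rank. Given $\delta>0$, choose $\mathsf P$ with $\sup_{x\in K}\|(1-\mathsf P)\gamma_x^\lambda\|\leq\delta$. Then $(1-\mathsf P)\GG_N$ and $(1-\mathsf P)\GG$ have Hilbert--Schmidt norm at most $C\delta$. So $\|F[b_t]-\mathsf PF[b_t]\mathsf P\|\leq C\delta$ on $E$, and by Lemma \ref{lem:weakL1}
\[
\big|\{t\mid\|F_N(t)-\mathsf PF_N(t)\mathsf P\|>\sqrt\delta\}\big|\leq C\sqrt\delta .
\]
As $\delta$ is arbitrary, $\|F_N(t)-F[b_t]\|\to0$ in measure on $E$. By \eqref{eq:transfer}, this is (a2).

Assume (a3) on $E$. Formula \eqref{eq:transfer} with $z=i$ and $z'=-\lambda^2$ reads
\[
(F_N(t)-F[b_t])f=\frac{H_N(t)-i}{H_N(t)+\lambda^2}\,\mathcal D_N(t)f_t,\qquad f_t:=\frac{H_\infty(t)-i}{H_\infty(t)+\lambda^2}f .
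\]
The vectors $f_t$, $t\in E$, form a compact set and $\|\mathcal D_N(t)\|\leq2$. So $\|\mathcal D_N(t)f_t\|\to0$ in measure. The first factor has norm at most $C(1+\|F_N(t)\|)$, and $|\{t\mid\|F_N(t)\|>s\}|\leq C/s$ by Lemma \ref{lem:weakL1}. Hence $\varphi_N\to\varphi$ in measure on $E$. By Lemma \ref{lem:boundary}, $F_N(t)\to F[b_t]$ weakly for $\Im t\geq1$. For such $t$, Proposition \ref{prop:key} and the injectivity of $W\mapsto F[W]$ show that $b_t\rho$ is the only limit point of $(T_N(t)^{-1}1)\rho_N$. Lemma \ref{lem:dil2} gives (a1).

(b) Let the centers be dilute and $I\cap\Sigma=\varnothing$. If $t_N\to t\in I$, then $\|T_N(t_N)^{-1}\|$ is bounded for large $N$ by \eqref{eq:Sigma}. For $\lambda$ large, Lemma \ref{lem:dil1} and Proposition \ref{prop:key} give $F_N(t_N)\to F[b_t]$ in trace norm. Also $F[b_{t_N}]\to F[b_t]$, so $\mathcal D_N(t_N)\to0$ in trace norm. This holds along every subsequence, which is locally uniform convergence.

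Conversely, assume locally uniform convergence in operator norm. The centers are dilute by (a). Suppose that $t\in I\cap\Sigma$. Choose $\lambda$ so large that $I_0=[t-2\kappa(\lambda),t+2\kappa(\lambda)]$ lies in $I$ and $\kappa(\lambda)\leq\frac12\dist(I_0,\{\pm1\})$. By \eqref{eq:Sigma} and \eqref{eq:small}, the operator $B_N^\lambda-J_N$ has an eigenvalue $t_N\in I_0$ for infinitely many $N$. For these $N$ we have $-\lambda^2\in\sigma(H_N(t_N))$, while $H_\infty(t_N)\geq-\lambda^2/2$ by Lemma \ref{lem:limit}. So $\|\mathcal D_N(t_N)\|$ stays away from $0$, a contradiction.
\end{proof}

\subsection{Close pairs and random centers}
The corollary rests on the following estimate, proved by a standard rearrangement argument.

\begin{lemma}\label{lem:rearr}
Let $\nu$ be a finite measure and $k\geq0$ a symmetric kernel. Suppose that, for every $u>0$, the set $\Delta_u=\{k>u\}$ satisfies $(\nu\otimes\nu)(\Delta_u)\leq(\eta/u)^2$ and $\nu\{y\mid(x,y)\in\Delta_u\}\leq\eta/u$ for $\nu$-a.e.\ $x$. Then $k$ has norm at most $4\eta$ on $L^2(\nu)$.
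\end{lemma}

\begin{proof}
Let $0\leq f\in L^2(\nu)$ have decreasing rearrangement $f^*$ on $(0,\infty)$. Put $s=\eta/u$ and $L=f^*(s)$. From $f\leq L+(f-L)_+$ and the two hypotheses,
\[
\iint_{\Delta_u}f(x)f(y)\,\diff\nu\,\diff\nu\leq\big(Ls+\|(f-L)_+\|_{L^1(\nu)}\big)^2=\Big(\int_0^sf^*\Big)^2 .
\]
Integrating in $u$ and using Hardy's inequality, we get $\ip{f}{kf}\leq\eta\int_0^\infty\big(\frac1s\int_0^sf^*\big)^2\diff s\leq4\eta\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
Let $r\leq1/4$ and $\eta_N(r)=\sup_{s\leq2r}\zeta(s)\Pi_N(s)^{1/2}$. For the kernel of $S_N^r$ we have $\Delta_u=\{0<|x-y|<s\}$, with $s\leq r$ and $\zeta(s)\geq u$. This set has $\rho_N\otimes\rho_N$-measure at most $c_1^{-2}\Pi_N(s)$. If its section at $x_i$ contains $n$ centers, then $D_s(x_i)$ contains $n+1$ centers, so $n^2\leq N^2\Pi_N(2s)$. The section thus has measure at most $c_1^{-1}\Pi_N(2s)^{1/2}$. By \eqref{eq:doubling}, Lemma \ref{lem:rearr} applies with $\eta=2\eta_N(r)/c_1$, and
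\[
\|S_N^r\|\leq8\eta_N(r)/c_1 .
\]
Weak convergence gives $(\rho\otimes\rho)\{|x-y|<s\}\leq c_1^{-2}\liminf_N\Pi_N(s)$, so $\rho$ has no atoms. Since $\rho(D_s(x))^2\leq(\rho\otimes\rho)\{|x-y|<2s\}$, the same lemma gives $\omega(r)\leq8c_1^{-1}\limsup_N\eta_N(r)$.

By \eqref{eq:pairs} and \eqref{eq:omega}, $\rho$ is infinitesimal and $\|S_N\|\to0$. So the centers are dilute, $\Sigma\subset\{\pm1\}$, and Theorem \ref{thm:signs}(b) applies with $I=(-1,1)$. If all $\alpha_j$ are positive and $\kappa(\lambda)<1$, then \eqref{eq:small} gives $1-B_N^\lambda>0$, that is $\Xi_N^\lambda>0$, for large $N$. Hence $H_N\geq-\lambda^2$, and Theorem \ref{thm:gamma} yields $\Gamma$-convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Put $\pi(s)=\PP(|x_1-x_2|<s)$. Disjoint pairs of indices give independent contributions to $\Pi_N(s)$. Therefore
\begin{equation}\label{eq:var}
\EE\,\Pi_N(s)=\big(1-\tfrac1N\big)\pi(s),\qquad\Var\Pi_N(s)\leq C\pi(s)\Big(\frac1{N^2}+\frac1N\sup_x\mu(D_s(x))\Big).
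\end{equation}

(a) Define $s_k$, $k\geq0$, by $\zeta(s_k)=2^k$. Then $2s_k\leq s_{k-1}$, and $\eps_k:=4^k\pi(s_k)\to0$ by \eqref{eq:law}. Also $\mu(D_{s_k}(x))\leq\pi(s_{k-1})^{1/2}\leq C2^{-k}$. Let $k_N$ be the least $k$ with $2^k\geq N$. Then $\PP(\Pi_N(s_{k_N})\neq0)\leq N^2\pi(s_{k_N})\leq\eps_{k_N}\to0$, and by \eqref{eq:var}
\[
\sum_{1\leq k<k_N}\Var\big(4^k\Pi_N(s_k)\big)\leq C\sum_{1\leq k<k_N}\eps_k\Big(\frac{4^k}{N^2}+\frac{2^k}{N}\Big)\longrightarrow0 .
\]
Hence $\sup_{k\geq1}(4^k\Pi_N(s_k)-\eps_k)_+\to0$ in probability. For $s_{k+1}<s\leq s_k$ we have $\zeta(s)^2\Pi_N(s)\leq4^{k+1}\Pi_N(s_k)$. So every subsequence has a further subsequence along which \eqref{eq:pairs} holds almost surely. Corollary \ref{cor:pairs} now gives (a), as well as the sufficiency in (b).

(b) Suppose that $\zeta(s)^2\pi(s)\geq c>0$ along a sequence $s\to0$. For these $s$ take $N=\lfloor\zeta(s)/(2c_2)\rfloor$. Fix $\lambda$ with $\kappa(\lambda)<1$. Testing $Y^\lambda$ on the indicator of a ball gives $g^\lambda(2s)\rho(D_s(x))\leq1$, so $\sup_x\mu(D_s(x))\leq C/N$. By \eqref{eq:var}, the variable $X=N^2\Pi_N(s)$ satisfies $\EE X\geq c'>0$ and $\Var X\leq C\,\EE X$. Therefore
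\[
\PP(X>0)\geq(\EE X)^2/\EE X^2\geq c''>0 .
\]
If $X>0$, put the charge $1/2$ on each of two centers at distance less than $s$. Since $g^\lambda(s)/\zeta(s)\to1$, this gives $e_N(\lambda)\leq\frac12(c_2N-g^\lambda(s))<0$ for small $s$. Along any subsequence of these values of $N$, the event $e_N(\lambda)<0$ thus occurs infinitely often with probability at least $c''$. As $e_\infty(\lambda)>0$, Theorem \ref{thm:gamma} excludes almost sure $\Gamma$-convergence along that subsequence.

(c) We have $\frac1N\sum_i(S_N^r1)(x_i)\leq c_1^{-1}N^{-2}\sum_{i\neq j}\zeta_r(x_i-x_j)$. By the strong law of large numbers for $U$-statistics with integrable kernel \cite[\S5.4]{Se80}, the right side converges almost surely to $c_1^{-1}\iint\zeta_r\,\diff\mu\,\diff\mu\leq C\omega(r)$. Let $r\to0$ along a sequence. Then \eqref{eq:omega} and Markov's inequality give \eqref{eq:dilute}.
\end{proof}

\begin{thebibliography}{AGHKH88}

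\bibitem[AENSS06]{AENSS06} M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, G. Stolz, Moment analysis for localization in random Schr\"odinger operators, \emph{Invent. Math.} \textbf{163} (2006), 343--413.

\bibitem[AGHKH88]{AGHKH88} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden, \emph{Solvable Models in Quantum Mechanics}, Springer, 1988.

\bibitem[BF61]{BF61} F. A. Berezin, L. D. Faddeev, A remark on Schr\"odinger's equation with a singular potential, \emph{Soviet Math. Dokl.} \textbf{2} (1961), 372--375.

\bibitem[BEKS94]{BEKS94} J. F. Brasche, P. Exner, Yu. A. Kuperin, P. \v{S}eba, Schr\"odinger operators with singular interactions, \emph{J. Math. Anal. Appl.} \textbf{184} (1994), 112--139.

\bibitem[BFT98]{BFT98} J. F. Brasche, R. Figari, A. Teta, Singular Schr\"odinger operators as limits of point interaction Hamiltonians, \emph{Potential Anal.} \textbf{8} (1998), 163--178.

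\bibitem[BGP07]{BGP07} J. Br\"uning, V. Geyler, K. Pankrashkin, Continuity properties of integral kernels associated with Schr\"odinger operators on manifolds, \emph{Ann. Henri Poincar\'e} \textbf{8} (2007), 781--816.

\bibitem[CCF26]{CCF26} D. Cafiero, M. Correggi, D. Fermi, Homogenization of point interactions, arXiv:2603.21400 (2026).

\bibitem[DM93]{DM93} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem[EN03]{EN03} P. Exner, K. N\v{e}mcov\'a, Leaky quantum graphs: approximations by point interaction Hamiltonians, \emph{J. Phys. A} \textbf{36} (2003), 10173--10193.

\bibitem[FHT88]{FHT88} R. Figari, H. Holden, A. Teta, A law of large numbers and a central limit theorem for the Schr\"odinger operator with zero-range potentials, \emph{J. Stat. Phys.} \textbf{51} (1988), 205--214.

\bibitem[GV19]{GV19} D. G\'erard-Varet, A simple justification of effective models for conducting or fluid media with dilute spherical inclusions, arXiv:1909.11931 (2019).

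\bibitem[GHV18]{GHV18} A. Giunti, R. H\"ofer, J. J. L. Vel\'azquez, Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes, \emph{Comm. Partial Differential Equations} \textbf{43} (2018), 1377--1412.

\bibitem[Ko98]{Ko98} P. Koosis, \emph{Introduction to $H_p$ Spaces}, 2nd ed., Cambridge University Press, 1998.

\bibitem[Ma95]{Ma95} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[Oz06]{Oz06} K. O\v{z}anov\'a, Approximation by point potentials in a magnetic field, \emph{J. Phys. A} \textbf{39} (2006), 3071--3083.

\bibitem[PV80]{PV80} G. C. Papanicolaou, S. R. S. Varadhan, Diffusion in regions with many small holes, in \emph{Stochastic Differential Systems}, Lecture Notes in Control and Information Sciences \textbf{25}, Springer, 1980, 190--206.

\bibitem[RS80]{RS80} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised ed., Academic Press, 1980.

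\bibitem[Se80]{Se80} R. J. Serfling, \emph{Approximation Theorems of Mathematical Statistics}, Wiley, 1980.

\bibitem[Te90]{Te90} A. Teta, Quadratic forms for singular perturbations of the Laplacian, \emph{Publ. Res. Inst. Math. Sci.} \textbf{26} (1990), 803--817.

\end{thebibliography}

\end{document}
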